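\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newcommand{\cO}{\mathcal{O}}

\begin{document}
\title{\bf Stable $f(R)$ Theory Corresponding to NADE and Its Smooth Conformal Infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all $f(R)$ theories with $f_R>0$ and $f_{RR}>0$ that reproduce
the new agegraphic dark energy history. They form a half-line, and exactly one
has $f_R\rightarrow1$ at high curvature. In each of them, the scalaron at the
final de Sitter point has the conformal mass $m^2=2H^2$ and no cubic
self-coupling. We show that these two properties are necessary and sufficient
for all small perturbations of an asymptotically de Sitter FRW dust solution
of $f(R)$ theory to have a smooth conformal infinity. The agegraphic universe
is therefore nonlinearly future stable in the reconstructed theory, without
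any symmetry assumption. Every perturbed universe obeys the agegraphic
equation of state asymptotically along each dust line.
\end{abstract}

\section{Introduction}

Supernova observations show that the expansion of the universe is accelerating
\cite{1}. One family of dark energy (DE) models attributes this to a density
$\rho_\vartheta\propto L^{-2}$ set by an infrared length $L$. The future event
horizon gives holographic DE \cite{2}, and a combination of $H$ and $\dot H$
gives new holographic DE (NHDE) \cite{3}. Wei and Cai \cite{4} chose the
conformal time, which gives new agegraphic DE (NADE).

The acceleration may instead come from a change in the gravitational action.
In units $M_p=1$, the $f(R)$ theory \cite{5} is defined by
\begin{equation}\label{act}
\mathcal{I}=\int d^4x\sqrt{-g}\left[\tfrac12f(R)+\mathcal{L}_M\right].
\end{equation}
We call it \emph{stable} where $f_R>0$ and $f_{RR}>0$, the conditions that
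exclude a ghost and the Dolgov--Kawasaki instability. Capozziello et al.
\cite{6} gave a numerical scheme to recover $f$ from an expansion history.
Setare, and later Karami and Khaledian \cite{7}, obtained NADE Lagrangians by
prescribing an ansatz for the scale factor. Sharif and Zubair \cite{8} used the
actual NADE history. They found $f$ numerically for four values of the model
parameter, and reported a de Sitter future together with an abrupt late change
in $f$. Reconstructions for other holographic densities continue to appear
\cite{9}. For the $\Lambda$CDM history the problem is hypergeometric \cite{10}.
Campanella Galanti and Piattella \cite{11} recently treated that history with
part of the dust removed. They imposed regularity at the de Sitter point and
found a half-line of solutions, whose stability they checked numerically.

These studies concern FRW geometry and its linear perturbations. In general
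relativity, nonlinear future stability was proved by Ringstr\"om \cite{12} for
a scalar field and by Had\v{z}i\'c and Speck \cite{13} for dust with
$\Lambda>0$. Friedrich proved a sharper property, smoothness at conformal
infinity, in two separate cases. One is dust without a scalar \cite{14}. The
other is a scalar without dust, when $3m^2=2\Lambda$ and the potential has no
cubic term \cite{15} (see the review \cite{16}). Neither theorem applies to
$f(R)$ theory with matter, where the scalaron accelerates the dust and the dust
sources the scalaron.

Here we solve the NADE reconstruction problem for all times, and find that it
forces both of Friedrich's conditions on the scalaron. We then prove smoothness
at conformal infinity for the coupled system, and show that the conditions are
also necessary. To our knowledge these results are new. Section \textbf{2}
contains the reconstruction. Section \textbf{3} treats the future evolution
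without symmetry, and section \textbf{4} collects the results. The longer
calculations are in two appendices.

\section{Reconstruction from NADE}

We use the signature $(-,+,+,+)$ and $R=6(\dot H+2H^2)$, so that $R$ and $f$
have the opposite sign to those of \cite{8}. The flat FRW universe with NADE
and dust of density $\rho_M=3Aa^{-3}$, $A>0$, satisfies
\begin{equation}\label{nade}
H^2=\frac{A}{a^3}+\frac{n^2}{\eta^2},\qquad \dot\eta=\frac1a,\qquad n>0.
\end{equation}
Let $\Omega_M$ and $\Omega_\vartheta$ be the fractions of $H^2$ due to the two
terms. We consider histories \emph{with a matter era}: they are defined for all
$a>0$, with $\eta>0$ and $\Omega_\vartheta\rightarrow0$ as $a\rightarrow0$.
These include the solution of \cite{4}, for which $\eta\simeq2\sqrt{a/A}$ at
early times.

A prime denotes $d/dx$, where $x=\ln a$. For $h=H'/H$ and
$y=\eta'/\eta=\sqrt{\Omega_\vartheta}/(na)$, Eq.(\ref{nade}) gives
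\begin{equation}\label{hy}
h=-\tfrac32\Omega_M-y\Omega_\vartheta,\qquad
y'=y\left[-1+\Omega_M\left(\tfrac32-y\right)\right].
\end{equation}
We first show that $y<1/2$. The function $w=1/y-2>-2$ obeys
$w'=2\Omega_\vartheta+(1-\frac32\Omega_M)w$. If $w\leq0$ at some time, then
$w<0$ at all earlier times. In the matter era we then have $w'\geq|w|/4$, so
$w\rightarrow-\infty$ in the past, which is impossible. Hence $0<y<1/2$ and
$-3/2<h<0$. The curvature $R=3Aa^{-3}+6(2-y)n^2\eta^{-2}$ satisfies
\begin{equation}\label{Rp}
R'=-\frac{9A}{a^3}-\frac{3n^2}{\eta^2}\,y(3-2y)(2+\Omega_M)<0.
\end{equation}

Since $y\leq e^{-x}/n$, the conformal time has a finite limit $\eta_*$, and
$H\rightarrow H_*=n/\eta_*$. In the variable $\sigma=1/a$, the equation
$d\eta/d\sigma=-1/H$ is analytic at $(0,\eta_*)$. Thus $H$ and $R$ are analytic
through $\sigma=0$, with
\begin{equation}\label{late}
H=H_*\left[1+\frac{\sigma}{n}+O(\sigma^2)\right],\quad
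R=R_*\left[1+\frac{3\sigma}{2n}+O(\sigma^2)\right],\quad R_*=12H_*^2.
\end{equation}
It follows that $\sigma\mapsto R$ is an analytic diffeomorphism from some
interval $(-\epsilon,\infty)$ onto an open interval containing $[R_*,\infty)$.

With $F=f_R$, the FRW field equations of (\ref{act}) are \cite{5,10}
\begin{eqnarray}\label{fr}
&&f=RF-6H^2(F+F')+2\rho_M,\\\label{F}
&&F''+(h-1)F'+2hF=-3\Omega_M.
\end{eqnarray}
Conversely, if $F$ solves (\ref{F}), then the function (\ref{fr}) satisfies
$f'=FR'$. Reconstructions therefore correspond one to one to solutions of
(\ref{F}). By (\ref{Rp}), the stable ones are those with $F>0$ and $F'<0$ for
all $x$.

We use two further forms of (\ref{F}). The first is
\begin{equation}\label{SL}
(JF')'=Jc\,(F-\Phi),\qquad J=\frac Ha,\quad c=-2h>0,\quad
\Phi=\frac{3\Omega_M}{3\Omega_M+2y\Omega_\vartheta}.
\end{equation}
Here $-5/2<J'/J<-1$ and $0<\Phi<1$, while $c\rightarrow3$ and
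$\Phi\rightarrow1$ in the past. Also $\Phi'<0$, because
\[
\left[\ln(y\Omega_\vartheta/\Omega_M)\right]'
=2-2y+\Omega_M\left(\tfrac32-y\right)>0.
\]
The second form is
\begin{equation}\label{Fs}
\sigma F_{\sigma\sigma}+\left(2+\frac{\sigma H_\sigma}{H}\right)F_\sigma
-\frac{2H_\sigma}{H}F=-\frac{3A\sigma^2}{H^2}.
\end{equation}
The point $\sigma=0$ is regular singular, with exponents $0$ and $-1$. For each
value of $F_*=F|_{\sigma=0}$ there is exactly one analytic solution. It has
$F_\sigma=F_*/n$ at $\sigma=0$ and $JF'\rightarrow0$ as $x\rightarrow\infty$.
Every other solution behaves as $C/\sigma$ with $C\neq0$.

We now construct a stable solution. Solve (\ref{SL}) on $[-k,k]$ with boundary
values $1/2$. As $c>0$, the maximum principle gives unique solvability and
$0\leq F\leq1$. A subsequence converges, as $k\rightarrow\infty$, to a global
solution $F_0$ with $0\leq F_0\leq1$. Being bounded, $F_0$ is analytic at
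$\sigma=0$.

Suppose that $F_0'(x_0)\geq0$, and put $D=F_0-\Phi$, so that $D'>F_0'$. There
are two cases.
\begin{itemize}
\item If $D(x_0)\geq0$, then by (\ref{SL}) both $D$ and $JF_0'$ are positive
and increasing for $x>x_0$. This contradicts $JF_0'\rightarrow0$.
\item If $D(x_0)<0$, then in the same way $F_0'>0$ and $D\leq D(x_0)$ for
$x<x_0$. For $x<x_0-1$, integration of (\ref{SL}) gives
$F_0'(x)\geq e^{-5/2}|D(x_0)|\int_x^{x+1}c$. As $c\rightarrow3$ in the past,
this contradicts the boundedness of $F_0$.
\end{itemize}
Hence $F_0'<0$ everywhere. If the past limit of $F_0$ were less than $1$, then
$F_0''=(1-h)F_0'+cD$ would stay below a negative constant at early times, and
$F_0'$ would be positive far enough in the past. So this limit is $1$. The
future limit is positive, since for $F_*=0$ Eq.(\ref{Fs}) would give
$F_0=-A\sigma^3/(4H_*^2)+\cdots<0$.

Let $G$ be the homogeneous solution of (\ref{Fs}) that is analytic at
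$\sigma=0$ and equal to $1$ there. From $JG'=-\int_x^\infty JcG$ we get $G'<0$
and $G>1$ everywhere. Then $-G'(x)\geq e^{-5/2}\int_x^{x+1}c$, so
$G\rightarrow\infty$ in the past. Any stable $F$ is positive and decreasing, so
it is analytic at $\sigma=0$ and has the form
\begin{equation}\label{ray}
F=F_0+\kappa G.
\end{equation}
This is stable for $\kappa\geq0$, and becomes negative in the past for
$\kappa<0$.

Next we find the shape of $f$ at $R_*$. The calculation applies to \emph{any}
flat FRW dust solution for which $H$ and $F$ are smooth in $\sigma$ up to
$\sigma=0$, with $H_*,F_*>0$. Write
$\ln(H/H_*)=\alpha_1\sigma+\alpha_2\sigma^2+\cdots$. Then (\ref{Fs}) and
$R=6H^2(2-\sigma H_\sigma/H)$ give
\begin{eqnarray}\label{Fexp}
F/F_*&=&1+\alpha_1\sigma+\tfrac16(\alpha_1^2+4\alpha_2)\sigma^2+O(\sigma^3),\\
\nonumber
\delta\equiv R/R_*-1&=&\tfrac32\alpha_1\sigma+(\alpha_1^2+\alpha_2)\sigma^2
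+O(\sigma^3).
\end{eqnarray}
If $\alpha_1\neq0$ we can eliminate $\sigma$. Both coefficients then drop out:
\begin{equation}\label{univ}
F/F_*=1+\tfrac23\delta-\tfrac29\delta^2+O(\delta^3).
\end{equation}
Together with (\ref{fr}), this says that
\begin{equation}\label{C}
Rf_R=2f,\qquad Rf_{RR}=\tfrac23f_R,\qquad R^2f_{RRR}=-\tfrac49f_R
\qquad\mbox{at } R=R_*.
\end{equation}
In particular, the scalaron mass is $m^2=\frac13(f_R/f_{RR}-R)=2H_*^2$. For
NADE we have $\alpha_1=1/n\neq0$, so we have proved the following.

\begin{theorem}
For every NADE history with a matter era, the stable reconstructions are
exactly those given by (\ref{fr}) and (\ref{ray}) with $\kappa\geq0$. Each
extends to an analytic, stable function on an open interval containing
$[R_*,\infty)$, and satisfies (\ref{C}). Only $\kappa=0$ gives bounded $f_R$.
In that case $f_R$ increases from a positive value at $R_*$ to $1$ as
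$R\rightarrow\infty$.
\end{theorem}

Without dust, the late-time solution is elementary and provides a check of
(\ref{C}). For $\xi=\sigma/n<3/2$ one finds $H=H_*e^\xi$,
$F=F_*(1+\xi+\xi^2/6)$ and
\[
R=6H_*^2e^{2\xi}(2-\xi),\qquad
f=6F_*H_*^2e^{2\xi}\left(1+\xi-\tfrac12\xi^2-\tfrac16\xi^3\right).
\]

The boundary conditions used in \cite{6,8} amount to $F=1$ and $F'=0$ at $a=1$.
They never select a stable theory. Indeed, $\Phi<1$ in (\ref{SL}) makes $JF'$
positive and increasing for $x>0$, so $F\sim C/\sigma$ with $C>0$. For $n>2/3$,
Eq.(\ref{Rp}) gives $R'<0$ when $a\geq1$, with or without a matter era. Thus
$f_{RR}<0$ throughout the future, and $f$ diverges like $\ln(R-R_*)$. This
divergence accounts for the abrupt change seen in \cite{8}, and it is absent in
Theorem 1.

\section{Future Evolution without Symmetry}

In this section $f$ is any smooth stable function on an open interval
containing a de Sitter point $R_*=12H_*^2>0$. We assume that $Rf_R=2f$ and
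$m^2>0$ at $R_*$, and choose units with $H_*=1$. Space is a three-torus
$\mathbb{T}^3$ of any size, and the matter is dust, which may rotate. Initial
data consist of the two fundamental forms of a slice, $R$ and its normal
derivative, $\rho_M$ and the dust velocity, subject to the constraints. Near
FRW data with $\rho_M>0$, the constraints can be solved algebraically for the
density and velocity, so the other data can be perturbed freely.

A solution has a \emph{smooth conformal infinity} if the future of the initial
slice can be completed to a compact manifold by adding a boundary with the
following property. There is a smooth function $\Theta$, positive inside and
vanishing with $d\Theta\neq0$ on the added boundary, such that $\Theta^2g$
extends as a smooth Lorentzian metric.

Put $\phi=\frac12\ln(F/F_*)$ and $\tilde g=e^{2\phi}g$. The field equations are
equivalent to the Einstein frame system \cite{5}
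\begin{eqnarray}\nonumber
&&\tilde R_{\mu\nu}=6\phi_\mu\phi_\nu+\left(W+\tfrac12\varrho\right)
\tilde g_{\mu\nu}+\varrho u_\mu u_\nu,\qquad 6\Box\phi=W_\phi-\varrho,\\
\label{EF}
&&\nabla_uu_\mu=\phi_\mu+u_\mu u^\nu\phi_\nu,\qquad
\nabla_\mu(e^\phi\varrho u^\mu)=0.
\end{eqnarray}
Here $\phi_\mu=\nabla_\mu\phi$, $\varrho=e^{-4\phi}\rho_M/F_*$ and
$W=e^{-4\phi}(RF-f)/(2F_*)$. The operators and the unit velocity $u$ refer to
$\tilde g$. The potential satisfies $W_\phi+4W=Re^{-2\phi}$ and $W(0)=3$. Now
(\ref{univ}) is equivalent to $\delta=3\phi+6\phi^2+O(\phi^3)$, that is, to
$Re^{-2\phi}=12(1+\phi+2\phi^2)+O(\phi^3)$. Hence (\ref{C}) is equivalent to
\begin{equation}\label{W}
W=3+6\phi^2+O(\phi^4).
\end{equation}
These are Friedrich's two conditions \cite{15}.

Assuming (\ref{W}), we derive evolution equations that are regular at infinity.
We use a comoving frame, as in \cite{17}. Let $e_0=u$, and let $e_a$
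$(a=1,2,3)$ complete it to a Fermi transported $\tilde g$-orthonormal frame.
With $\phi_0=e_0\phi$ and $q_a=e_a\phi$, the connection is
\[
\nabla_0e_0=q_ae_a,\quad \nabla_0e_a=q_ae_0,\quad
\nabla_ae_0=\chi_{ab}e_b,\quad \nabla_ae_b=\chi_{ab}e_0+\Gamma_{abc}e_c.
\]
Let $\theta^i$ be comoving coordinates and let $s=e^{-\tau}$, where $\tau$ is
the $\tilde g$-proper time along the dust lines from the initial slice. Then
\[
e_0=-s\partial_s,\qquad e_a=e_a^i\partial_i+l_ae_0.
\]
Let $E_{ab}$ and $B_{ab}$ be the electric and magnetic parts of the Weyl
tensor, and let $\phi_{\mu\nu}$ be the Hessian of $\phi$. Define
\begin{eqnarray}\nonumber
&&j=\tfrac16(W_\phi-\varrho)-2\phi,\qquad p=\phi_0+\phi,\qquad
K_{ab}=\chi_{ab}-\delta_{ab},\\\label{defs}
&&N_a=\phi_{0a}+2q_a,\qquad S_{ab}=\phi_{ab}+(\phi_0-j)\delta_{ab}.
\end{eqnarray}
The term $j$ in $S_{ab}$ removes the spatial gradient of $\varrho$ from the
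evolution equations. That gradient would otherwise cause a loss of derivatives.

We assign weights to the unknowns as follows:
\[
\begin{array}{ll}
\mbox{weight 1:}& e_a^i,\ l_a,\ \Gamma_{abc},\ \phi;\\
\mbox{weight 2:}& p,\ q_a,\ K_{ab};\\
\mbox{weight 3:}& \varrho,\ S_{ab},\ N_a,\ E_{ab},\ B_{ab}.
\end{array}
\]
The symbol $\cO_k$ denotes a finite sum of monomials in the undifferentiated
unknowns, each of total weight at least $k$, with coefficients smooth in
$\phi$. By (\ref{W}), $j=\cO_3$. Appendix \textbf{A} shows that every solution
of (\ref{EF}) satisfies
\begin{equation}\label{sys}
\begin{array}{l}
(e_0+1)e_a^i=-K_{ab}e_b^i,\qquad (e_0+1)l_a=q_a-K_{ab}l_b,\\[3pt]
(e_0+1)\Gamma_{abc}=\cO_2,\qquad (e_0+1)\phi=p,\\[3pt]
(e_0+2)p=S_{cc}+2j+q_cq_c,\qquad (e_0+2)q_a=N_a+\phi_0q_a,\\[3pt]
(e_0+2)K_{ab}=\cO_3,\qquad (e_0+3)\varrho=-(K_{cc}+\phi_0)\varrho,\\[3pt]
(e_0+3)S_{ab}-e_{(a}N_{b)}=\cO_4,\qquad (e_0+3)N_a-e_bS_{ab}=\cO_4,\\[3pt]
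(e_0+3)E_{ab}-\epsilon_{cd(a}e_{|c|}B_{b)d}=\cO_4,\\[3pt]
(e_0+3)B_{ab}+\epsilon_{cd(a}e_{|c|}E_{b)d}=\cO_4.
\end{array}
\end{equation}

Write each unknown of weight $k$ as $Z=s^k\hat Z$. Then
\[
(e_0+k)Z=-s^{k+1}\partial_s\hat Z,\qquad
e_aZ=s^{k+1}\left(\hat e_a^i\partial_i-s\hat l_a\partial_s-k\hat l_a\right)\hat Z.
\]
Also, $\cO_{k+1}$ is $s^{k+1}$ times a smooth function of $s$ and the rescaled
unknowns $\hat U$. Dividing each equation by $s^{k+1}$, we obtain
\begin{equation}\label{reg}
-\left(1+s\hat l_a\mathcal{A}^a\right)\partial_s\hat U
+\hat e_a^i\mathcal{A}^a\partial_i\hat U=\mathcal{G}(s,\hat U),
\end{equation}
where $\mathcal{G}$ is smooth, including at $s=0$. The constant matrices
$\mathcal{A}^a$ couple only $S$ with $N$ and $E$ with $B$. They are symmetric
for the sum of squares of all tensor components. In the first block, the
symmetrized gradient and the divergence have transposed symbols. In the second,
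the symbol of the curl is antisymmetric and occurs with opposite signs. So
(\ref{reg}) is symmetric hyperbolic when $s\hat l_a$ is small.

We use the standard theory of such systems \cite{18}. Smooth solutions are
unique. If a smooth solution exists on a compact time interval, then smooth
data sufficiently close to its data in $H^3(\mathbb{T}^3)$ give a smooth
solution on the same interval, which stays uniformly close to it.

\begin{theorem}
Consider a flat FRW solution on $[t_0,\infty)\times\mathbb{T}^3$ with
$\rho_M>0$ and $(R,\dot R,\rho_M,H)\rightarrow(R_*,0,0,H_*)$.

(a) Suppose that (\ref{C}) holds. Then all smooth initial data sufficiently
close in $H^5$ to its data at $t_0$ have a development with a smooth conformal
infinity, in which all causal geodesics are future complete. The variables
$\hat U$ are smooth on $[0,1]\times\mathbb{T}^3$, and they converge uniformly
to those of the FRW solution as the perturbation tends to zero.

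(b) Suppose that (\ref{C}) fails. Then, among the flat FRW solutions with
$\rho_M>0$ that tend to this de Sitter point, those with a smooth conformal
infinity have initial data $(R,\dot R,\rho_M)$ in a set of measure zero.
\end{theorem}

\noindent\emph{Proof of (a).} We first extend the FRW solution to $s=0$. For
it, $l,\Gamma,q,N,E,B$ vanish, and $V=(\phi,p,K,\varrho,S)$ tends to zero.
Equation (\ref{reg}) reduces to a regular ordinary differential equation for
$\hat V$, which has the solution $\hat V=0$. Multiplying $s$ by a constant only
multiplies the rescaled unknowns by constants. We may therefore temporarily put
$s=1$ at a time when $V$ is as small as we like. Continuous dependence then
extends $\hat V$ smoothly to $s=0$. The frame obeys the linear equation
$\partial_s\hat e_a^i=s\hat K_{ab}\hat e_b^i$, so it also extends and remains
invertible. Thus the FRW solution solves (\ref{reg}) on
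$[0,1]\times\mathbb{T}^3$, with $\hat l_a=0$.

For perturbed data, choose the initial $e_a$ by applying the Gram--Schmidt
process to $u$ and the coordinate vectors of the slice. The data and this frame
determine $\hat U$ on the slice. Indeed, the Gauss--Codazzi and Einstein
equations give $E$ and $B$, and the wave equation gives $\phi_{\mu\nu}$. The
equation for $u$ and Fermi transport give $K$ and $\Gamma$. At most two
derivatives of the data occur, so $\hat U$ is initially close to its FRW value
in $H^3$. Hence (\ref{reg}) has a smooth solution on $[0,1]\times\mathbb{T}^3$
close to the FRW one. Its matrix $\hat e_a^i$ is invertible and $s\hat l_a$ is
small. The vectors $-\partial_s$ and
$\hat e_a^i\partial_i-s\hat l_a\partial_s$ are therefore an orthonormal frame
for a smooth Lorentzian metric $\hat g$, and the slices of constant $s$ are
spacelike.

We must check that $\tilde g=s^{-2}\hat g$, $\phi$, $u$ and $\varrho$ solve the
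full system (\ref{EF}). By Appendix \textbf{B}, smooth data for (\ref{EF}) have
a local development. In our gauge that development solves (\ref{reg}), so by
uniqueness it agrees with our solution near $s=1$. Let $(s_1,1]$ be the largest
interval on which (\ref{EF}) holds and $\hat U$ has its geometric meaning.
Suppose that $s_1>0$. By continuity both statements hold at $s_1$, so this
slice carries data that satisfy the constraints. Their local development, with
the same frame on the slice, solves (\ref{reg}) with the same value of $\hat U$
at $s_1$. Uniqueness extends the interval beyond $s_1$, a contradiction. Hence
$s_1=0$.

Finally, $s^2g=e^{-2s\hat\phi}\hat g$ is smooth up to $s=0$, so $\Theta=s$
defines a smooth conformal infinity. Geodesic completeness follows from
Appendix \textbf{B}. \hfill$\square$

\medskip
\noindent\emph{Proof of (b).} In the Einstein frame, the FRW equations form a
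smooth autonomous system for $(\phi,\phi_0,\varrho)$. Its eigenvalues at the
origin are $-3$ and $-\Delta_\pm$, where
$\Delta_\pm=\frac32\pm\sqrt{\frac94-m^2}$. As $m^2>0$, convergence to the
origin is exponential, and $a$ is comparable to both $e^t$ and $e^\tau$.

Suppose that such a solution has a smooth conformal infinity. By Appendix
\textbf{B}, $R$ is smooth up to the boundary and $\Theta$ is uniformly
comparable to $e^{-t}$. The trace equation $\rho_M=2f-RF-3\Box_gF$ shows that
$\rho_M$ is also smooth up to the boundary. Since $\rho_M\propto a^{-3}$ is
comparable to $\Theta^3$, the ratio $\rho_M/\Theta^3$ is smooth and positive
there. Taking a cube root, we see that $\sigma=1/a$ is a smooth positive
multiple of $\Theta$. Consequently $F$ and $H^2=-g^{-1}(d\ln\sigma,d\ln\sigma)$
are smooth functions of $\sigma$ up to $\sigma=0$.

The calculation leading to (\ref{C}) now applies. Since (\ref{C}) fails, we
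must have $\alpha_1=0$, and (\ref{Fexp}) gives
$(\phi,\phi_0,\varrho)=O(e^{-2\tau})$. Choose $r\in(\frac32,2)$ with
$r\neq\mathrm{Re}\,\Delta_+$. By the strong stable manifold theorem \cite{19},
the solutions that are $O(e^{-r\tau})$ form an immersed manifold. Its dimension
is the number of eigenvalues with real part below $-r$. This is at most two,
because $\mathrm{Re}\,\Delta_-\leq\frac32$. \hfill$\square$

\medskip
We now apply Theorem 2(a) to the theories of Theorem 1. For the NADE solution,
$\hat\phi>0$ on $[0,1]$, because $F>F_*$ and $F_\sigma>0$ at $\sigma=0$. Small
perturbations therefore also have $R>R_*$, and use only the range of $f$ fixed
by the reconstruction.

The expansion tensor of the dust in the physical metric $g$ is
$e^\phi(\chi_{ab}-\phi_0\delta_{ab})$. Let $H_{\rm loc}$ be one third of its
trace. Let $a_{\rm loc}$ be the corresponding scale factor along each dust
line, equal to $a(t_0)$ initially. Since
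$e_0\ln(sa_{\rm loc})=\frac13K_{cc}-\phi_0$ is $s$ times a smooth function,
$sa_{\rm loc}$ is smooth and positive up to $s=0$. Also,
$\phi_0=-s\hat\phi+s^2\hat p$ gives $H_{\rm loc}=1+2s\hat\phi+O(s^2)$. Define
\[
\frac{1}{n(\theta)}=2\hat\phi\,sa_{\rm loc}\Big|_{s=0},\qquad
\rho_\vartheta=3H_{\rm loc}^2-\rho_M,\qquad
\omega_\vartheta=-1-\frac13\frac{d\ln\rho_\vartheta}{d\ln a_{\rm loc}}.
\]
By (\ref{late}), $n(\theta)=n$ for the unperturbed solution. All the expansions
are smooth in $s$ and may be differentiated, so we arrive at the final result.

\begin{theorem}
In every stable reconstruction, the NADE universe is nonlinearly future stable
from any finite redshift. All sufficiently small smooth perturbations are
future complete and have a smooth conformal infinity. Along each dust line,
\begin{eqnarray*}
H_{\rm loc}&=&H_*\left[1+\frac{1}{n(\theta)a_{\rm loc}}
+O(a_{\rm loc}^{-2})\right],\\
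\omega_\vartheta&=&-1+\frac{2}{3n(\theta)a_{\rm loc}}+O(a_{\rm loc}^{-2}),
\end{eqnarray*}
where $n(\theta)$ is smooth and uniformly close to $n$. The shear and vorticity
are $O(a_{\rm loc}^{-2})$, and the frame components of the Weyl tensor are
$O(a_{\rm loc}^{-3})$.
\end{theorem}

This is the late-time form of the NADE equation of state
$\omega_\vartheta=-1+2\sqrt{\Omega_\vartheta}/(3na)$, with a parameter that may
vary from one dust line to another.

\section{Conclusions}

A reconstruction guarantees only that one chosen history solves the field
equations. It does not say whether the theory is stable or whether neighbouring
universes behave in the same way. We have answered both questions for NADE in
$f(R)$ theory. The results are as follows.
\begin{itemize}
\item The stable reconstructions form a half-line, and exactly one has
$f_R\rightarrow1$ at high curvature. The present-day boundary conditions used
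earlier give instead $f_{RR}<0$ in the future and a logarithmic singularity at
$R_*$.
\item The $1/a$ term in the late-time Hubble rate forces the relations
(\ref{C}), whatever the values of $n$ and the matter density. The scalaron has
the conformal mass and no cubic coupling.
\item For any stable $f(R)$ theory with dust, (\ref{C}) is the exact criterion
for all small perturbations of an FRW solution approaching an attracting de
Sitter point to have a smooth conformal infinity. This extends the two
smoothness results of \cite{14,15} to a system in which both fields are present
and interact.
\item The NADE history is nonlinearly future stable in the reconstructed
theory, and its late-time equation of state survives inhomogeneity and
rotation.
\end{itemize}
Some limits should be noted. Radiation is omitted, and the allowed size of the
perturbation depends on the starting time. Theorem 2(b) concerns smoothness and
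does not assert instability. The late-time scalaron is light, and we make no
claim that these theories pass solar system tests. NHDE is not covered: it has
a de Sitter future only when its history takes the $\Lambda$CDM form, for which
$\alpha_1=0$.

\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}
\section*{Appendix A}

We derive (\ref{sys}). All tensors refer to $\tilde g$, with
$R_{\mu\nu\alpha\beta}=\tilde g(R(e_\alpha,e_\beta)e_\nu,e_\mu)$. We write
$D_aq_b=e_aq_b-\Gamma_{abc}q_c$, and similarly for other spatial tensors.

The commutator $[e_0,e_a]=q_ae_0-\chi_{ab}e_b$ gives the equations for $e_a^i$
and $l_a$. The equation for $\phi$ is the definition of $p$, and that for
$\varrho$ is the conservation law in (\ref{EF}). The definition of the Hessian,
together with $\Box\phi=2\phi+j$ and (\ref{defs}), gives
\begin{eqnarray}\nonumber
&&e_0\phi_0=\phi_{00}+q_cq_c,\qquad \phi_{00}=S_{cc}+2j-\phi_0-2p,\\\nonumber
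&&e_0q_a=N_a-2q_a+\phi_0q_a,\qquad e_a\phi_0=N_a-q_a+K_{ab}q_b,\\\label{A1}
&&D_aq_b=S_{ab}+j\delta_{ab}+\phi_0K_{ab}=\cO_3.
\end{eqnarray}
These contain the equations for $p$ and $q_a$.

The Weyl decomposition of the curvature and (\ref{EF}) yield
\begin{eqnarray}\nonumber
R_{a0b0}+\delta_{ab}&=&E_{ab}-3q_aq_b+\left(2\phi_0^2+1-\tfrac13W+q_cq_c
+\tfrac16\varrho\right)\delta_{ab},\\\label{A2}
R_{bc0a}&=&C_{bc0a}+3\phi_0(\delta_{ac}q_b-\delta_{ab}q_c),
\end{eqnarray}
where $C_{bc0a}$ is linear in $B$. Both expressions are $\cO_3$. For the first,
this uses the cancellation due to (\ref{W}),
\[
2\phi_0^2+1-\tfrac13W=2p(p-2\phi)+O(\phi^4).
\]
Computing $R(e_0,e_a)e_0$ and $R(e_0,e_a)e_b$ from the connection gives
\begin{eqnarray*}
(e_0+2)K_{ab}&=&-K_{ac}K_{cb}+D_aq_b+q_aq_b-(R_{a0b0}+\delta_{ab})=\cO_3,\\
(e_0+1)\Gamma_{abc}&=&-K_{ad}\Gamma_{dbc}+q_b\chi_{ac}-q_c\chi_{ab}-R_{bc0a}
=\cO_2.
\end{eqnarray*}

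The Ricci identity for $\nabla\phi$ and its contraction give the exact
equations
\begin{eqnarray}\nonumber
e_0\phi_{ab}&=&D_a\phi_{0b}-\chi_{ac}\phi_{cb}-\chi_{ab}\phi_{00}
+R_{a0b0}\phi_0\\\label{A3}
&&+\,q_a\phi_{0b}+q_b\phi_{0a}+R_{bc0a}q_c,\\\nonumber
e_0\phi_{0a}&=&(D_b\phi_{ab}-e_a\Box\phi)-(\chi_{cc}\phi_{0a}+\chi_{ba}\phi_{0b})
+(q_b\phi_{ab}+q_a\phi_{00})\\\label{A4}
&&-\left(W+6q_cq_c-6\phi_0^2+\tfrac12\varrho\right)q_a.
\end{eqnarray}
We evaluate them modulo $\cO_4$. Since $e_0j=-3j+\cO_4$, the left side of
(\ref{A3}) is $e_0S_{ab}-(3j+\phi_{00})\delta_{ab}$. Its first four terms on
the right are, in order,
\begin{eqnarray*}
&&e_aN_b-2S_{ab}-2j\delta_{ab}-2\phi_0K_{ab},\qquad
-S_{ab}-(j-\phi_0)\delta_{ab}+\phi_0K_{ab},\\
&&-\phi_{00}\delta_{ab}+\phi_0K_{ab},\qquad -\phi_0\delta_{ab},
\end{eqnarray*}
and the remaining terms are $\cO_4$. Adding and symmetrizing gives the equation
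for $S_{ab}$.

The left side of (\ref{A4}) is $e_0N_a-2N_a+4q_a-2\phi_0q_a$. In the first
group on the right, $e_aj$ cancels exactly, leaving
$D_bS_{ab}-e_a\phi_0-2q_a$. The four groups are therefore
\[
e_bS_{ab}-N_a-q_a,\qquad -4N_a+8q_a,\qquad -2\phi_0q_a,\qquad -3q_a.
\]
Adding them gives the equation for $N_a$.

Relative to $u$, the total matter has energy flux $Q_a=-6\phi_0q_a$ and
anisotropic stress $\pi_{ab}=6q_{\langle a}q_{b\rangle}$, where angular
brackets denote the symmetric trace-free part. Its density and pressure add up
to $\varrho+6\phi_0^2+2q_cq_c$. The Bianchi identities in $1+3$ form \cite{20}
are
\begin{eqnarray*}
(e_0+\chi_{cc})E_{ab}-\mathrm{curl}\,B_{ab}&=&
-\tfrac12(\varrho+6\phi_0^2+2q_cq_c)K_{\langle ab\rangle}
-\tfrac12D_{\langle a}Q_{b\rangle}\\
&&-\left(\tfrac12e_0+\tfrac16\chi_{cc}\right)\pi_{ab}+\cdots,\\
(e_0+\chi_{cc})B_{ab}+\mathrm{curl}\,E_{ab}&=&
\tfrac12\mathrm{curl}\,\pi_{ab}+\cdots,
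\end{eqnarray*}
with $\mathrm{curl}\,B_{ab}=\epsilon_{cd(a}D_{|c|}B_{b)d}$. The dots stand for
products of the shear, vorticity or acceleration with one of $E,B,\pi,Q$, and
these have weight at least five. By (\ref{A1}), the displayed derivatives of
$\pi$ and $Q$ are algebraic in the unknowns and are $\cO_4$. The terms
$K_{cc}E$, $K_{cc}B$, $\Gamma E$ and $\Gamma B$ are also $\cO_4$. This gives
the last two equations of (\ref{sys}).

\renewcommand{\theequation}{B.\arabic{equation}}
\setcounter{equation}{0}
\section*{Appendix B}

\emph{Local existence.} We adapt the classical argument for dust \cite{21}. In
wave gauge, the equations for $\Psi=(\tilde g,\phi)$ have the form
\[
\mathcal{E}\equiv\tilde g^{\alpha\beta}\partial_\alpha\partial_\beta\Psi
-P_1(\Psi,\partial\Psi)-\varrho P_2(\Psi,u)=0.
\]
Replace them by $u^\gamma\partial_\gamma\mathcal{E}=0$, using the matter
equations to eliminate derivatives of $u$ and $\varrho$ along $u$. The
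resulting system has the following structure.
\begin{itemize}
\item The equation for $\Psi$ has principal operator
$u^\gamma\tilde g^{\alpha\beta}\partial_\gamma\partial_\alpha\partial_\beta$.
Its other terms contain $\partial^{\leq2}\Psi$, $\partial^{\leq1}u$ and
$\varrho$.
\item The equation for $u$ has principal operator $u^\gamma\partial_\gamma$.
Its other terms contain $\partial^{\leq1}\Psi$ and $u$.
\item The equation for $\varrho$ has principal operator
$u^\gamma\partial_\gamma$. Its other terms contain $\partial^{\leq1}\Psi$,
$\partial^{\leq1}u$ and $\varrho$.
\end{itemize}
This is a diagonal Leray system, with indices $(3,2,1)$ for the unknowns and
$(0,1,0)$ for the equations. Since $u$ is timelike, each principal operator is
strictly hyperbolic with respect to spacelike slices. Leray's theorem \cite{21}
gives a smooth local solution for smooth data on a compact spacelike slice.

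Choose the initial second time derivatives so that $\mathcal{E}=0$. Then
$\mathcal{E}=0$ persists along the flow. So does $\tilde g(u,u)=-1$, because
$1+\tilde g(u,u)$ obeys a linear homogeneous transport equation. The scalar and
matter equations imply conservation of the total energy-momentum tensor. The
wave gauge therefore propagates in the usual way when the constraints hold, and
the solution satisfies (\ref{EF}).

\medskip
\noindent\emph{Geodesics.} Let $\bar g=\Theta^2g$ define a smooth conformal
infinity at which $R\rightarrow12$. The formula
\[
R=\Theta^2\bar R+6\Theta\bar\Box\Theta-12\,\bar g^{-1}(d\Theta,d\Theta)
\]
shows that $R$ is smooth up to the boundary, and that
$\bar g^{-1}(d\Theta,d\Theta)=-1$ there. Near the boundary, let $\nu$ be the
future $g$-unit normal to the level sets of $\Theta$. The conformal
transformation of the connection gives $\nabla\nu=g+\nu\otimes\nu+O(\Theta)$ in
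orthonormal frames containing $\nu$.

Take a future causal geodesic with affine parameter $\lambda$ and tangent $v$,
where $g(v,v)=-\varepsilon$ and $\varepsilon\in\{0,1\}$. For
$\gamma=-g(v,\nu)$ and $\zeta=-\ln\Theta$ we find
\[
\frac{d\zeta}{d\lambda}=\left[1+O(e^{-\zeta})\right]\gamma,\qquad
\frac{d\gamma}{d\zeta}=-\frac{\gamma^2-\varepsilon}{\gamma}+O(e^{-\zeta})\gamma.
\]
Since $\gamma^2\geq\varepsilon$, the second equation bounds $\gamma$. The first
then shows that reaching $\zeta=\infty$ takes infinite $\lambda$, which proves
future completeness. For $\varepsilon=1$ we also have
$d(\gamma-1)/d\zeta\leq-(\gamma-1)+Ce^{-\zeta}$. Thus $\gamma-1$ is integrable
in $\zeta$, and $\lambda-\zeta$ is bounded. The bounds are uniform for the dust
lines starting from a compact slice. For an FRW solution, $\Theta$ is therefore
uniformly comparable to $e^{-t}$.

\end{document}
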